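\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{A Short Proof for the Partial MDS (PMDS) and Sector-Disk (SD)
Codes with Two Global Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial MDS (PMDS) and Sector-Disk (SD) codes protect an array by means
of parities in each row and a few parities shared by all the rows.
Blaum, Plank, Schwartz and Yaakobi constructed such codes with any
number of row parities and two global parities, and verified them by
evaluating a block determinant. We prove their theorems by writing down,
for each erased entry, a parity check that recovers it. The only
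computation is to read off the leading and constant coefficients of a
product of linear factors. No determinant is evaluated and no linear
system is solved. The proof keeps the original bounds on the alphabet,
and covers both the field and the ring versions of the codes.
\end{abstract}

\section{Introduction}

Suppose that data is stored in an $r\times n$ array, with one column per
disk and one entry per sector. Each row satisfies $m$ parity checks of
its own, and the whole array satisfies $s$ more. One would like the row
checks to correct $m$ erasures in every row, and the global checks to
correct $s$ further erasures wherever they fall. Partial MDS (PMDS)
codes~\cite{bhh} achieve exactly this. Sector-Disk (SD) codes~\cite{pbh}
are required to do so only when the first $m$ erasures of every row come
from the same $m$ failed disks. Figure~\ref{fig} shows a pattern of each
kind.

\begin{figure}[ht]
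\centering
\begin{tabular}{cc}
$\begin{array}{|c|c|c|c|c|}
\hline
\phantom{\times}&\times&\times& &\phantom{\times}\\ \hline
 &\times& &\times& \\ \hline
 &\times& & & \\ \hline
\end{array}$
&
$\begin{array}{|c|c|c|c|c|}
\hline
 & & &\times&\times\\ \hline
\times& &\times& & \\ \hline
 &\times& & & \\ \hline
\end{array}$\\[4ex]
(a) & (b)
\end{tabular}
\caption{Erasure patterns for $m=1$ and $s=2$. An SD code must correct
(a), and a PMDS code must correct both. Rows and columns are numbered
from $0$.}
\label{fig}
\end{figure}

The precise requirements are as follows.

\begin{defin}
Let $\C$ be a linear code of dimension $r(n-m)-s$ whose codewords are
$r\times n$ arrays with every row in an $[n,n-m,m+1]$ MDS code.
\begin{enumerate}
\item $\C$ is an $(m;s)$ PMDS code if it corrects every erasure pattern
made of $m$ entries from each row and $s$ further entries.
\item $\C$ is an $(m;s)$ SD code if it corrects every erasure pattern
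made of $m$ whole columns and $s$ further entries.
\end{enumerate}
\end{defin}

Subsets of these patterns are then correctable too. Throughout the paper
$s=2$.

The case $m=1$ was settled in~\cite{b}, and SD codes with $m=2$ were
given in~\cite{bp}. Blaum, Plank, Schwartz and
Yaakobi~\cite{bpsy,bpsyj} then found SD and PMDS codes for general $m$.
Their argument rests on a formula for a $(2m+2)\times(2m+2)$
determinant, which is derived in~\cite{bpsy} from a double cofactor
expansion and four determinants of Vandermonde type. We reprove both of
their results~\cite[Theorems III.1 and III.2]{bpsy} from one
observation: a parity check may be given $m+1$ arbitrary roots in each
row, subject only to a condition on the product of those roots.
Section~\ref{sec:code} recalls the codes and proves this observation,
and Section~\ref{sec:proof} deduces the theorems.

\section{Code Construction}
\label{sec:code}

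The alphabet $R$ and an invertible element $\al\in R$, of multiplicative
order $\cO(\al)$, are chosen in one of two ways. Either $R=GF(2^w)$ and
$\al\neq 0$, or $R$ is the ring of binary polynomials modulo
$M_p(x)=1+x+\cdots+x^{p-1}$ for an odd prime $p$, with $\al=x$ and
$\cO(\al)=p$. In both cases,
\begin{equation}
\label{unit}
\al^u+\al^v\ \text{ is invertible if }\ u\not\equiv v \pmod{\cO(\al)}.
\end{equation}
This is clear in a field. For the ring it is well known~\cite{br}:
modulo $\al^u+\al^v$ we have $\al^{u-v}=1=\al^p$, hence $\al=1$, hence
$0=M_p(1)=1$; so $\al^u+\al^v$ generates the unit ideal.

As in~\cite{bpsy}, let $1\leq m\leq n-2$. Given an integer $L\geq n$
with $rL\leq\cO(\al)$, let $\C_L$ consist of the arrays $(c_{i,j})$ over
$R$, $0\leq i<r$, $0\leq j<n$, such that
\begin{align}
\sum_{j}\al^{kj}c_{i,j}&=0 \qquad (0\leq i<r,\ 0\leq k<m),\label{row}\\
\sum_{i,j}\al^{mj}c_{i,j}&=0,\label{g1}\\
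\sum_{i,j}\al^{-iL-j}c_{i,j}&=0.\label{g2}
\end{align}
For $L=n$ these equations are the rows of the parity-check matrix $H$
of~\cite{bpsy}. Thus $\C_n$ is the code denoted there by
$\C(r,n,m,2;f_\al(x))$ over the field and by $\C(r,n,m,2;M_p(x))$ over
the ring.

For a list $E$ of integers, write
\[
\sigma(E)=\sum_{e\in E}e,\qquad
\Lambda_E(z)=\prod_{e\in E}(z+\al^e).
\]
The members of $E$ may repeat, and they need not be column indices.
Since $R$ has characteristic $2$, we have $\Lambda_E(\al^j)=0$ for
$j\in E$. By~(\ref{unit}), $\Lambda_E(\al^j)$ is invertible if no member
of $E$ is congruent to $j$ modulo $\cO(\al)$. Distinct column indices
are never congruent, because $n\leq\cO(\al)$.

The following lemma supplies all the global checks that we need.

\begin{lemma}
\label{lem}
Let $E_0,\ldots,E_{r-1}$ be lists of $m+1$ integers each, such that
$iL+\sigma(E_i)$ has the same value $K$ for every $i$. Then every array
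in $\C_L$ satisfies
\begin{equation}
\label{check}
\sum_{i,j}\al^{-j}\Lambda_{E_i}(\al^j)\,c_{i,j}=0.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The polynomial $\Lambda_{E_i}$ is monic of degree $m+1$, with constant
term $\al^{K-iL}$. Hence
\[
\al^{-j}\Lambda_{E_i}(\al^j)
=\al^{mj}+\sum_{k=0}^{m-1}\lambda_{i,k}\al^{kj}+\al^K\al^{-iL-j},
\]
where the $\lambda_{i,k}$ do not depend on $j$. So (\ref{check}) is a
linear combination of (\ref{row}), (\ref{g1}) and~(\ref{g2}).
\end{IEEEproof}

\begin{ex}
Take $r=3$, $n=L=5$, $m=1$ and $\al$ primitive in $GF(16)$. The lists
$E_0=(1,8)$, $E_1=(1,3)$, $E_2=(1,-2)$ satisfy the hypothesis with
$K=9$. The coefficients in~(\ref{check}) vanish on column $1$ and at
position $(1,3)$, and nowhere else. Among the five entries erased in
Figure~\ref{fig}(a), this check involves only $c_{0,2}$, which it
therefore recovers.
\end{ex}

\section{Proof of the SD and PMDS Properties}
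\label{sec:proof}

We treat SD codes first.

\begin{theo}
\label{thSD}
If $rn\leq\cO(\al)$, then $\C_n$ is an $(m;2)$ SD code, over the field
and over the ring.
\end{theo}

\begin{IEEEproof}
Put $L=n$, and let $A_i$ be the set of erased positions in row $i$. Two
of these sets that have size $m+1$ share the $m$ failed columns, so
\begin{equation}
\label{gap}
|\sigma(A_b)-\sigma(A_a)|<L\quad\text{if } |A_a|=|A_b|=m+1.
\end{equation}
To recover an erased entry $c_{a,t}$, it is enough to find a check in
which its coefficient is invertible and every other entry that is still
unknown has coefficient zero.

If $|A_a|=m$, then
$\sum_j\Lambda_{A_a\setminus\{t\}}(\al^j)\,c_{a,j}=0$ is such a check.
It follows from~(\ref{row}), since the polynomial has degree $m-1$. Thus
all rows with $m$ erasures are now known. When applying Lemma~\ref{lem},
we give these rows any lists with the required sums. There remains
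either one row with $m+2$ erasures, or two rows with $m+1$ each.

If one row $a$ remains, take $E_a=A_a\setminus\{t\}$. Then (\ref{check})
recovers $c_{a,t}$.

If two rows $a$ and $b$ remain, named in either order, let
\[
d=(b-a)L+\sigma(A_b)-\sigma(A_a).
\]
Take $E_b=A_b$, and let $E_a$ be $A_a$ with $t$ replaced by $t+d$. Then
$aL+\sigma(E_a)=bL+\sigma(E_b)$, so (\ref{check}) holds, and all unknown
entries other than $c_{a,t}$ have coefficient zero in it. From
$1\leq|b-a|\leq r-1$ and~(\ref{gap}) we get $0<|d|<rL\leq\cO(\al)$. So
no member of $E_a$ is congruent to $t$, and the coefficient of $c_{a,t}$
is invertible. Every erased entry is thus recovered.

The dimensions follow by counting. The code is defined by $mr+2$ checks,
so it has at least $|R|^{r(n-m)-2}$ words. We have just shown that its
projection on the $r(n-m)-2$ unerased positions is injective, so this
projection is an isomorphism. Likewise, the row code~(\ref{row}) has $m$
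checks and corrects any $m$ erasures, so it is an $[n,n-m,m+1]$ MDS
code.
\end{IEEEproof}

For PMDS codes, the construction in~\cite{bpsy} raises $L$ to
\[
N=(m+1)(n-m-1)+1.
\]
Note that $N-n=m(n-m-2)\geq 0$. The code $\C_N$ is the one denoted there
by $\C'(r,n,m,2;f_\al(x))$ or $\C'(r,n,m,2;M_p(x))$.

\begin{ex}
In Figure~\ref{fig}(b), $A_0=\{3,4\}$ and $A_1=\{0,2\}$, so $d=L-5$ for
$a=0$, $b=1$. With $L=n=5$, the replacement of $t$ by $t+d$ would change
nothing. With $L=N=7$ and $\al$ primitive in $GF(32)$ we have $d=2$, and
the lists $E_0=(5,4)$, $E_1=(0,2)$, $E_2=(1,-6)$ recover $c_{0,3}$.
\end{ex}

\begin{theo}
\label{thPMDS}
If $rN\leq\cO(\al)$, then $\C_N$ is an $(m;2)$ PMDS code, over the field
and over the ring.
\end{theo}

\begin{IEEEproof}
The proof of Theorem~\ref{thSD} used the value $L=n$ and the common
failed columns only to obtain~(\ref{gap}). Now, a sum of $m+1$ distinct
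column indices lies between $0+1+\cdots+m$ and $(n-m-1)+\cdots+(n-1)$.
These extremes differ by $(m+1)(n-m-1)=N-1$. Hence (\ref{gap}) holds
with $L=N$ for every pattern, and the rest of that proof applies word
for word.
\end{IEEEproof}

\section{Conclusion}

We have obtained the SD and PMDS theorems of~\cite{bpsy}, under the
original conditions $rn\leq\cO(\al)$ and $rN\leq\cO(\al)$, from the
expansion of a single product. Lemma~\ref{lem} takes the place of both
the block determinant used there for two rows and the Vandermonde
argument used for one row. It also gives an explicit formula for each
entry that needs the global parities.

The codes, the division into two cases and the estimate
$0<|d|<\cO(\al)$ are due to Blaum, Plank, Schwartz and
Yaakobi~\cite{bpsy,bpsyj}. Isolating an erasure with a polynomial that
vanishes on the other erasures is the classical erasure-locator
method~\cite{f}; see~\cite{br} for its use modulo $M_p(x)$. Checks that
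involve one erased symbol and avoid another are also used in the repair
of Reed-Solomon codes~\cite{ddkm}. The step added here is to join such
polynomials across the rows by moving one root.

The other proofs known to us for these codes and their variants all
evaluate determinants. Blaum and Plank~\cite{bp} use row reduction for
$m=1,2$. Balaji and Kumar~\cite{bk} apply the determinant formula to a
different choice of coefficients, and Holzbaur, Puchinger, Yaakobi and
Wachter-Zeh~\cite{hpyw} extend the original proof to other code
locators. Gopi, Guruswami and Yekhanin~\cite{ggy} obtain PMDS codes over
fields of linear size. They recast the original computation as a general
identity that reduces a block determinant to a determinant of smaller
determinants. On that route one must prove the identity and then
evaluate the smaller determinants, and neither step occurs above. A
recent survey of the area is~\cite{bg}.

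\begin{thebibliography}{99}

\bibitem{bk}
S.~B. Balaji and P.~V. Kumar, ``On partial maximally-recoverable and
maximally-recoverable codes,'' arXiv:1501.07130, 2015.

\bibitem{b}
M.~Blaum, ``Construction of PMDS and SD codes extending RAID 5,''
arXiv:1305.0032, 2013.

\bibitem{bhh}
M.~Blaum, J.~L. Hafner, and S.~Hetzler, ``Partial-MDS codes and their
application to RAID type of architectures,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, no.~7, pp.~4510--4519, 2013.

\bibitem{bp}
M.~Blaum and J.~S. Plank, ``Construction of two SD codes,''
arXiv:1305.1221, 2013.

\bibitem{bpsy}
M.~Blaum, J.~S. Plank, M.~Schwartz, and E.~Yaakobi, ``Construction of
partial MDS (PMDS) and sector-disk (SD) codes with two global parity
symbols,'' arXiv:1401.4715, 2014.

\bibitem{bpsyj}
M.~Blaum, J.~S. Plank, M.~Schwartz, and E.~Yaakobi, ``Construction of
partial MDS and sector-disk codes with two global parity symbols,''
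\emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, pp.~2673--2681, 2016.

\bibitem{br}
M.~Blaum and R.~M. Roth, ``New array codes for multiple phased burst
correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~1,
pp.~66--77, 1993.

\bibitem{bg}
J.~Brakensiek and V.~Guruswami, ``Maximal recoverability: A nexus of
coding theory,'' \emph{IEEE BITS}; extended version, arXiv:2602.22042,
2026.

\bibitem{ddkm}
H.~Dau, I.~Duursma, H.~M. Kiah, and O.~Milenkovic, ``Repairing
Reed-Solomon codes with multiple erasures,'' arXiv:1612.01361, 2016.

\bibitem{f}
G.~D. Forney, Jr., ``On decoding BCH codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~11, no.~4, pp.~549--557, 1965.

\bibitem{ggy}
S.~Gopi, V.~Guruswami, and S.~Yekhanin, ``Maximally recoverable LRCs: A
field size lower bound and constructions for few heavy parities,''
arXiv:1710.10322, 2017.

\bibitem{hpyw}
L.~Holzbaur, S.~Puchinger, E.~Yaakobi, and A.~Wachter-Zeh, ``Partial MDS
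codes with regeneration,'' arXiv:2009.07643, 2020.

\bibitem{pbh}
J.~S. Plank, M.~Blaum, and J.~L. Hafner, ``SD codes: Erasure codes
designed for how storage systems really fail,'' in \emph{Proc. 11th
USENIX Conf. on File and Storage Technologies (FAST)}, 2013.

\end{thebibliography}
\end{document}
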